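\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\def\sgn{{\rm sgn}}
\newcommand{\mh}{\hat m}

\begin{document}

\begin{center}
{\Large\bf Can the well-tempered bino-higgsino still hide from LZ\\[2pt] at $\tan\beta\approx1$?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\centerline{\bf Abstract}
\vskip 3mm

It is shown that the last window for a bino-dominated well-tempered neutralino in the CP-conserving MSSM, at $\tan\beta\approx1$, closes when the spin-independent and spin-dependent event rates in xenon are added. We derive an exact tree-level expression for the total rate in which $\tan\beta$ and the sign of $\mu$ do not appear, and combine it with an analytic bound on the co-annihilation cross-section. For decoupled wino and scalars and $\Omega h^2=0.12$, the rate exceeds the 90\% CL limit from 4.2 tonne-years of LZ data by a factor larger than 1.3, for every $\tan\beta$ and every neutralino mass above 100~GeV. A thermal bino-higgsino mixture must then be at least 84\% higgsino. We also show that, in the co-annihilation region, exchange of a second Higgs scalar cannot lower the minimal scattering rate by more than 4\%. The exclusion is a leading-order result with a modest margin, and we state how far each input must move to undo it.

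\section{Introduction}

The lightest neutralino of the Minimal Supersymmetric Standard Model (MSSM) is a standard candidate for dark matter. If it is the lightest supersymmetric particle (LSP), its thermal abundance is too large when it is a pure bino, and too small when it is a pure higgsino lighter than about 1.1~TeV. A suitable mixture gives $\Omega h^2=0.12$ with no help from resonances or sfermions. This is the well-tempered neutralino \cite{ADG}. The mixing also couples the LSP to the Higgs and $Z$ bosons. These mediate spin-independent (SI) and spin-dependent (SD) scattering on nuclei, and each coupling vanishes at a blind spot \cite{CHPR}.

After the 2016 LUX results the scenario was declared excluded \cite{BBS}. Badziak, Olechowski and Szczerbiak \cite{BOS} showed that its bino-dominated version, the well-tempered bino-higgsino, survived in two places. With a heavy second Higgs doublet it required $\tan\beta\lesssim3$, and hence stops above about 25~TeV. With $m_A\lesssim400$~GeV, values of $\tan\beta$ up to about 8 were possible. They expected the final sensitivity of LZ to cover both regions.

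The LZ data published so far \cite{LZ24} have been applied to higgsino-like LSPs \cite{Martin,BBS26}, to light binos in natural supersymmetry \cite{WA} and to the $Z$ and $h$ resonances \cite{BBC}. The closest work to ours is the scan of the singlet-doublet model by Bhattiprolu, Petrosky and Pierce \cite{BPP}. They impose the SI and SD limits one at a time and find that, for MSSM couplings and $|M_1|<|\mu|$, a region with $\tan\beta\sim1$ is still allowed. Split supersymmetry \cite{GR} can accommodate such values of $\tan\beta$, so this region is not removed by the Higgs mass alone.

In the present paper we close it. The surviving points lie where both cross-sections are near their limits, and a xenon detector records the sum of the two signals. That limits should be applied to this sum was stressed by Marcos, Peir\'o and Robles \cite{MPR}, and correlations between the two neutralino cross-sections were studied in ref.~\cite{CPP}. Our contribution is a lower bound on the sum which holds over the whole parameter space. Let $R$ be the predicted xenon rate divided by the LZ limit, as defined in eq.~\eqref{Rdef} below. We find
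\begin{equation}
\label{main}
N_{11}^2\ge\tfrac12\,,\quad \Omega h^2=0.12
\qquad\Longrightarrow\qquad R>1.3\,,
\end{equation}
where $N_{11}^2$ is the bino fraction. This holds for all $\tan\beta$, both signs of $\mu$ and all LSP masses above 100~GeV. It replaces the bounds on $\tan\beta$ of refs.~\cite{BOS,BPP} by an exclusion. We assume real $M_1$ and $\mu$, and decoupled wino, sfermions and heavy Higgs doublet. Scattering is treated at tree level and freeze-out at leading order. No scan is used.

The rest of the paper has the following plan. Section~\ref{sec:relic} gives an upper bound on the annihilation rate as a function of the bino-higgsino mass splitting. Section~\ref{sec:DD} gives a lower bound on this splitting from direct detection, shows that the two are incompatible, and discusses the uncertainties. Section~\ref{sec:H} treats scattering with a light second doublet. We conclude in section~\ref{sec:concl}.

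\section{Relic abundance of a bino-dominated neutralino}
\label{sec:relic}

Without the wino, the neutralino mass matrix in the basis $(\tilde B,\tilde H_d^0,\tilde H_u^0)$ is
\begin{equation}
\label{M}
M_{\chi^0}=
\begin{pmatrix}
M_1&-m_0c_\beta&m_0s_\beta\\
-m_0c_\beta&0&-\mu\\
m_0s_\beta&-\mu&0
\end{pmatrix},
\qquad m_0=\frac{g'v}{2}=44~{\rm GeV},
\end{equation}
with $v=246$~GeV and $\tan\beta\ge1$. We fix the common sign of $M_1$ and $\mu$ so that the LSP eigenvalue $m$ is positive, and denote its eigenvector by $(N_{11},N_{13},N_{14})$. The eigenvalues interlace with $\pm\mu$, so $m\le|\mu|$. We use the notation
\begin{equation}
z=N_{11}^2\,,\quad f=1-z\,,\quad
r=\frac{m}{|\mu|}=\frac1{1+\delta}\,,\quad
D=\frac{\mu^2-m^2}{m_0^2}\,,\quad
\mh=\frac{m}{\rm TeV}\,.
\end{equation}
As in ref.~\cite{BOS}, a bino-higgsino is an LSP with $z\ge1/2$.

We use the standard treatment of co-annihilation \cite{GS}, in the $s$ wave and at leading order in $M_Z/m$ and $\delta$. Let $\sigma_H\propto1/m^2$ be the effective annihilation cross-section of a pure higgsino of mass $m$, and write $\sigma_{\rm eff}=\sigma_H\Sigma(x)$ with $x=m/T$. Normalizing to the thermal higgsino mass of 1.1~TeV gives
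\begin{equation}
\label{Omega}
\frac{\Omega h^2}{0.12}=\frac{(\mh/1.1)^2}{\bar\Sigma}\,,\qquad
\bar\Sigma=x_f\int_{x_f}^\infty\frac{dx}{x^2}\,\Sigma(x)\,.
\end{equation}
We take $x_f=25$ and neglect its logarithmic variation.

Five Majorana states share the abundance. The bino mixes strongly with one neutral higgsino, $H_1$, the one whose mass $|\mu|$ has the same sign as $m$. Its mixing with the other is of order $m_0/(2|\mu|)$ and is dropped in this section. The diagonal entry for $H_1$ is $|\mu|=fm+zm_2$, so the heavier mixed state has $m_2-m=m\delta/z$. Relative to the LSP, the other three states and this one have Boltzmann weights
\begin{equation}
q=e^{-t}\,,\qquad q_2=q^{1/z}\,,\qquad t=(x-\tfrac32)\,\delta\,,
\end{equation}
respectively. For $z\ge1/2$ we have $q^2\le q_2\le q$. The probability $P$ that a particle in the plasma is a higgsino satisfies
\begin{equation}
\label{P}
1-P=\frac{z+fq_2}{1+q_2+3q}\,.
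\end{equation}
In the Appendix we sum the higgsino-higgsino and bino-higgsino channels and obtain
\begin{equation}
\label{Sigma}
\Sigma\le0.615\,P^2+0.4\,P+0.3\,zf\tanh^2(t/2)\,.
\end{equation}
The last term comes from the coherence between the bino and higgsino components of the mass eigenstates. We need two consequences of this inequality.

The first is an upper bound on the mass. For $z\ge1/2$ we have $z+fq_2\ge(1+q_2)/2$. With $q_2\ge q^2$, eq.~\eqref{P} gives $P\le(1+3u)/(2+3u)$, where $u=1/\cosh t$. Also $zf\le1/4$ and $\tanh^2(t/2)=(1-u)/(1+u)$. After these substitutions the derivative of the r.h.s.\ of \eqref{Sigma} with respect to $u$ is at least $3/(2+3u)^2-0.15/(1+u)^2>0$. The maximum is therefore at $u=1$, where $P=4/5$. Hence $\Sigma\le0.714$, and $\Omega h^2=0.12$ requires
\begin{equation}
\label{mmax}
m\le930~{\rm GeV}\,.
\end{equation}
This is slightly above the largest bino-higgsino mass found numerically in ref.~\cite{BOS}, about 900~GeV. Without the bino-higgsino channels one would get $\frac45\times1.1~{\rm TeV}=880$~GeV, while ref.~\cite{BPP} finds about 850~GeV. Both comparisons indicate that our normalization does not underestimate annihilation.

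The second consequence concerns $f\le1/8$. In this range $P$ increases with $q_2$, so
\begin{equation}
P\le\frac{4q+f(1-q)}{1+4q}\,.
\end{equation}
We insert this in \eqref{Sigma} and replace $zf$ by $f$. The resulting function is bounded by a broken line,
\begin{equation}
\label{line}
\Sigma\le0.72-(0.165-0.32f)\min(t,2)-0.085\min(t,4)\,.
\end{equation}
The function is convex in $f$ and the line is affine in $f$, so only $f=0$ and $f=1/8$ need to be checked. In both cases the function decreases with $t$, and is first concave and then convex. It comes closest to the line near $t=0.35$, where the gap is 0.002, and at the two kinks. Some values are
\begin{center}
\begin{tabular}{l|cccc}
function\,/\,line&$t=0.4$&$t=1$&$t=2$&$t=4$\\ \hline
$f=0$&0.618\,/\,0.620&0.456\,/\,0.470&0.216\,/\,0.220&0.030\,/\,0.050\\
$f=1/8$&0.634\,/\,0.636&0.501\,/\,0.510&0.2995\,/\,0.300&0.128\,/\,0.130
\end{tabular}
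\end{center}
For $x\ge x_f$ we have $t\ge kx/x_f$ with $k=23.5\,\delta$. The integral in \eqref{Omega} is then elementary:
\begin{equation}
\label{Sbar}
\bar\Sigma\le0.72-(0.165-0.32f)\,\Phi_2(k)-0.085\,\Phi_4(k)\,,
\end{equation}
where $\Phi_n(k)=k\,[1+\ln(n/k)]$ for $k\le n$ and $\Phi_n(k)=n$ for $k>n$. This bound increases with $f$ and decreases with $\delta$.

The expansion in $\delta$ fails for large splittings, but there co-annihilation is negligible and only LSP pairs annihilate. The bound \eqref{Sbar} then tends to $0.05+0.64f$. The second term covers the $t\bar t$ channel (see the Appendix). The constant is well above the $p$-wave bino annihilation of order $g'^4$, which we have omitted.

\section{Total scattering rate in xenon}
\label{sec:DD}

Define
\begin{equation}
y=N_{11}(s_\beta N_{14}-c_\beta N_{13})\,,\quad
w=N_{11}(s_\beta N_{13}+c_\beta N_{14})\,,\quad
X=N_{13}^2-N_{14}^2\,.
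\end{equation}
The LSP coupling to the SM-like Higgs boson is $\partial m/\partial v=g'y$, and its coupling to the $Z$ boson is proportional to $X$. The cross-sections on a nucleon and on a neutron are
\begin{align}
\sigma_{\rm SI}&=\frac{m_N^4F_N^2\,g'^2}{\pi v^2m_h^4}\,y^2=6.6\times10^{-44}\,y^2~{\rm cm}^2\,,
\label{SI}\\
\sigma_{\rm SD}&=\frac{3G_F^2m_N^2\Delta_n^2}{2\pi}\,X^2=3.1\times10^{-38}\,X^2~{\rm cm}^2\,.
\label{SD}
\end{align}
We use the {\tt micrOMEGAs} values $F_N=0.284$ and $\Delta_n=\Delta u-\Delta d-\Delta s=-1.18$ \cite{micro}, and round the coefficients down. For benchmark P1 of ref.~\cite{BOS}, with $|\mu|$ set to the chargino mass, these formulae give $4.3\times10^{-46}$ and $6.2\times10^{-41}~{\rm cm}^2$. The values quoted there are $3.9\times10^{-46}$ and $6.6\times10^{-41}~{\rm cm}^2$.

The two event rates add, so we follow ref.~\cite{MPR} in constraining their sum:
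\begin{equation}
\label{Rdef}
R=\frac{\sigma_{\rm SI}+\sigma_{\rm SD}/\omega}{3\times10^{-47}\,\mh~{\rm cm}^2}\,,\qquad \omega=2\times10^5\,.
\end{equation}
The denominator is the high-mass form of the LZ SI limit \cite{LZ24}, as given in ref.~\cite{Martin}. The constant $\omega$ is the ratio of SD and SI cross-sections that yield equal numbers of events.

Our value of $\omega$ corresponds to an SD limit of $6\times10^{-42}\,\mh~{\rm cm}^2$. It is a rounded input and not a fit to the tabulated SD curve. For comparison, the one-body neutron spins $\langle S_n\rangle=0.329$ and $-0.272$ of $^{129}$Xe and $^{131}$Xe \cite{Klos} give $\omega=1.2\times10^5$ at zero momentum transfer. Including the proton coupling, and a 25\% quenching of the isovector current by two-body effects, raises this to $2.3\times10^5$. The ratio of the best SD and SI limits in the first LZ run was $1.6\times10^5$ \cite{LZ22}.

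We regard $R>1$ as excluded. This is exact for a counting experiment. For the LZ likelihood it holds to the extent that the two recoil spectra have the same shape in the search window (they are compared in ref.~\cite{XE}). We have not recomputed that likelihood.

We now eliminate $\tan\beta$ from $R$. The last two rows of the eigenvalue equation for \eqref{M} are
\begin{equation}
\label{rows}
\mu N_{14}=-mN_{13}-m_0c_\beta N_{11}\,,\qquad
\mu N_{13}=-mN_{14}+m_0s_\beta N_{11}\,.
\end{equation}
Squaring and adding them gives $\mu^2f=m^2f+m_0^2z-2mm_0y$. Multiplying them by $N_{14}$ and $N_{13}$, respectively, and subtracting gives $\mu X=m_0w$. Finally, $(y,w)$ is an orthogonal transform of $N_{11}(N_{13},N_{14})$, so $y^2+w^2=zf$. Therefore
\begin{equation}
\label{sumrule}
y=\frac{m_0}{2m}\,\eta\,,\qquad \eta\equiv1-f(1+D)\,,\qquad
y^2+\frac{\mu^2}{m_0^2}\,X^2=zf\,.
\end{equation}
These relations are exact at tree level. The first shows that the Higgs coupling of a nearly degenerate bino can be reduced only by adding a higgsino component. The last shows that this component then appears in the $Z$ coupling.

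Inserting \eqref{sumrule} into \eqref{SI}--\eqref{Rdef}, with coefficients rounded down, gives
\begin{equation}
\label{Q}
\mh^3R=1.06\,\eta^2+10\,r^2w^2=K\eta^2+10\,r^2zf\,,\qquad
K=1.06-\frac{10\,m_0^2}{4\mu^2}\,.
\end{equation}
We have $K\ge1.05$, $1$ and $0.57$ for $m\ge700$, $300$ and $100$~GeV, respectively. Since $f=(1-\eta)/(1+D)$, eq.~\eqref{Q} can also be written as
\begin{equation}
\mh^3R=K\eta^2+G(1-\eta)\,,\qquad G=\frac{10\,r^2z}{1+D}\,.
\end{equation}
Minimizing over $\eta\le1$ we obtain
\begin{equation}
\label{floor}
\mh^3R\ \ge\ \psi(G)\equiv
\begin{cases}
G-G^2/(4K)\,,&G\le2K\,,\\
K\,,&G\ge2K\,.
\end{cases}
\end{equation}
A small rate thus needs small $G$, that is, a large splitting, and a large splitting switches off co-annihilation.

To derive \eqref{main}, suppose that $z\ge1/2$, $\Omega h^2=0.12$ and $R\le1.3$. By \eqref{mmax} we have $\mh\le0.93$, so $1.3\,\mh^3<K$ at every mass. Let $\mh_0\le0.93$ be any upper bound on $\mh$. Three steps turn it into a lower one.

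\begin{enumerate}
\item Eq.~\eqref{Q} gives $|\eta|<1$, hence $D<2/f$. It also gives $zf\le0.13\,\mh^3/r^2$. Since $1/r^2=1+Dm_0^2/m^2$,
\begin{equation}
\label{fmax}
f(1-f)\le0.13\,\mh_0^3+5.1\times10^{-4}\,\mh_0/f\,.
\end{equation}
For $f\le1/2$ this is an upper bound $f\le f_0$. It always gives $f<1/8$, so \eqref{Sbar} applies.

\item Eq.~\eqref{floor} gives $G\le G_0=2K\bigl(1-\sqrt{1-1.3\,\mh_0^3/K}\,\bigr)$, where $K$ may be replaced by a lower bound. With $s=(1+\delta)^2-1$ this implies
\begin{equation}
\label{dmin}
(1+s)\left[1+s\,(\mh_0/0.044)^2\right]\ge10\,(1-f_0)/G_0\,,
\end{equation}
which is a lower bound $\delta\ge\delta_0$.

\item Inserting $f_0$ and $\delta_0$ in \eqref{Sbar} gives $\bar\Sigma\le\bar\Sigma_0$. By \eqref{Omega}, $\mh\le1.1\,\bar\Sigma_0^{1/2}$.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|cc|cccc|c|}
\hline
$\mh_0$&$K$&$f_0$&$G_0$&$\delta_0$&$\bar\Sigma_0$&$1.1\,\bar\Sigma_0^{1/2}$\\
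\hline\hline
0.930&1.05&0.125&1.970&0.0037&0.640&0.880\\
0.880&1.05&0.104&1.270&0.0074&0.581&0.839\\
0.839&1.05&0.090&1.012&0.0106&0.536&0.806\\
0.806&1.05&0.080&0.855&0.0140&0.494&0.774\\
0.774&1.05&0.071&0.730&0.0180&0.450&0.738\\
0.738&1&0.063&0.619&0.0235&0.398&0.694\\
0.694&1&0.053&0.497&0.0332&0.322&0.625\\
0.625&1&0.042&0.348&0.056&0.201&0.494\\
0.494&1&0.027&0.164&0.158&0.069&0.289\\
\hline
0.300&0.57&0.015&0.036&0.70&--&--\\
\hline
\end{tabular}
\caption{Successive bounds for a thermal bino-higgsino with $R\le1.3$, from eqs.~\eqref{fmax}, \eqref{dmin} and \eqref{Sbar}. Each of the first nine rows excludes the masses between its last and first entries. All entries are rounded in the direction that weakens the bound.}
\label{tab}
\end{table}

The iteration is shown in Table~\ref{tab}. Nine rounds exclude all masses from 930~GeV down to 300~GeV. Below 300~GeV the expansion in $M_Z/m$ is not reliable, but steps 1 and 2 do not use it. They give $\delta\ge0.70$, or $m/|\mu|<0.59$. The full numerical calculation of ref.~\cite{BOS} shows that a well-tempered bino-higgsino has $m/|\mu|\gtrsim0.65$. This excludes the remaining masses and establishes \eqref{main}.

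An example shows why the window is open when the limits are used separately. Take $m=800$~GeV, $\mu=-807$~GeV and $f=0.05$, which corresponds to $\tan\beta\approx1.08$. Eq.~\eqref{Sbar} gives $\bar\Sigma\le0.55$, close to the required 0.53. The SI and SD terms in $R$ are each equal to 0.9. The point passes both limits, as in ref.~\cite{BPP}, although its total rate is 1.8 times the limit.

Eq.~\eqref{Q} also constrains a higgsino-dominated LSP, for which $\mh\le1.1$. If $R\le1$, then $|\eta|\le1.16$. For $f\ge1/2$ this gives $D=(z-\eta)/f\le3.4$, and so $zf\le0.1\,\mh^3/r^2\le0.134$. Together with \eqref{main}, every allowed thermal mixture of bino and higgsino has
\begin{equation}
\label{purity}
N_{11}^2<0.16\,.
\end{equation}
The exactly higgsino-like state at $\tan\beta=1$ has $y=X=0$ and remains allowed.

We now turn to the uncertainties. Errors in the freeze-out calculation act like a rescaling $\Omega h^2=0.12\,\xi$, and $\xi>1$ weakens the bound. Put $m_*=m/\sqrt\xi$, and let $G_*$ be the value of $G$ with $m$ replaced by $m_*$ at fixed $\delta$ and $z$. Then $G\ge G_*/\xi$. Since $\psi$ is increasing and concave with $\psi(0)=0$, it follows that $\psi(G)\ge\psi(G_*)/\xi$. If $R\le1.3\,\xi^{-5/2}$, the three steps therefore go through for $m_*$ with the same table. Hence
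\begin{equation}
R>1.3\,\xi^{-5/2}\qquad(\xi\ge1)\,.
\end{equation}
The exclusion persists up to $\Omega h^2=0.133$. This covers the 10\% tolerance of ref.~\cite{BPP}. We do not establish it for the 20\% tolerance of ref.~\cite{BOS}.

Similarly, at $\xi=1$ the exclusion survives a reduction of either or both scattering rates by up to 23\%. In particular it holds for $\omega\le2.6\times10^5$, which includes all three estimates given above. Loop corrections are not included. Among them is the running of the bino-higgsino-Higgs coupling below the scalar masses \cite{GR}. The SI rate of a degenerate bino scales as the fourth power of this coupling, so a decrease of about 6\% would use up the margin. In the other direction, $F_N=0.30$ raises the SI rate by 12\%. A local density of 0.4 rather than 0.3~GeV/cm$^3$ raises $R$ by a third. Several unfavourable shifts together could bring $R$ below one. The result should be read as a 90\% CL exclusion at the stated inputs.

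\section{Scattering with a light second doublet}
\label{sec:H}

Exchange of the heavier scalar $H$ can cancel the SI amplitude \cite{HW}, and this produced the second region of ref.~\cite{BOS}. The SD rate does not depend on $m_A$, and it now removes that region. Its benchmark P3 has $\sigma_{\rm SD}=6.4\times10^{-41}~{\rm cm}^2$ at $m=300$~GeV, which gives $R>35$.

One might still expect $H$ to help at $\tan\beta\approx1$, where only a modest reduction of the rate is needed. We show that it does not. Let $z\ge1/2$, $\delta\le0.08$ and $|\cos(\beta-\alpha)|\le0.1$, where $\alpha$ is the scalar mixing angle. Then, for any $m_A$,
\begin{equation}
\label{anyMA}
R\ge0.96\,R_{\min}(m,|\mu|)\,,
\end{equation}
where $R_{\min}$ is the smallest rate of a bino-higgsino with decoupled $H$ and the same $m$ and $|\mu|$.

As usual, we keep only the dominant radiative correction $\Delta\ge0$ to the $H_uH_u$ entry of the CP-even mass matrix \cite{hMSSM}. Put $C=|\cos2\beta|$. In the basis $(c_\beta,s_\beta)$, $(s_\beta,-c_\beta)$ this matrix has diagonal entries $a,b$ and off-diagonal entry $-e$, where
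\begin{equation}
a=M_Z^2C^2+\Delta s_\beta^2\,,\qquad
e=M_Z^2C\sin2\beta+\Delta s_\beta c_\beta=(a+M_Z^2C)\cot\beta\,.
\end{equation}
In the same basis the LSP couplings are $g'(y,-w)$. The nucleon couplings are proportional to $(F_N,n)$, with $F_N=F_d+F_u$ and $n=F_d\tan\beta-F_u\cot\beta$. For the proton $F_d=0.132$ and $F_u=0.152$, and for the neutron the two are closer to each other. Inverting the mass matrix, we find that $y$ in \eqref{SI} is replaced by
\begin{equation}
Y=\nu\,y-\zeta\,w\,,\qquad
\nu=\frac{bF_N+en}{m_H^2F_N}\,,\qquad
\zeta=\frac{eF_N+an}{m_H^2F_N}\,.
\end{equation}
Since $e\ge a\cot\beta$, we have $eF_N+an\ge aF_d(\tan\beta+\cot\beta)$, so $\zeta>0$. With $\epsilon=|\cos(\beta-\alpha)|$ we have $b\ge m_H^2(1-\epsilon^2)$, $e\le m_H^2\epsilon$ and $n/F_N\ge-0.071$. Thus $\nu\ge1-\epsilon^2-0.071\,\epsilon>0.98$.

Next put $S=-\sgn(\mu)\sin2\beta$. Solving \eqref{rows} gives
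\begin{equation}
\label{explicit}
y=z\,\frac{m_0|\mu|\,(S-r)}{\mu^2-m^2}\,,\qquad
w=z\,\frac{m_0\,\mu\,C}{\mu^2-m^2}\,,\qquad
\frac fz=\frac{m_0^2\mu^2\,(1+r^2-2rS)}{(\mu^2-m^2)^2}\,.
\end{equation}
If $\mu>0$, or if $S\ge r$, the two terms in $Y$ have the same sign. Then $|Y|\ge0.98\,|y|$ and \eqref{anyMA} follows. The second case contains the window discussed in section~\ref{sec:DD}, so there $H$ exchange adds to the amplitude.

A cancellation is possible only for $0\le S<r$. In this range we drop the SI rate and keep the SD term $10\,r^2w^2/\mh^3$. At fixed $m$ and $\mu$, the fraction $f$ grows as $S$ decreases. By \eqref{sumrule}, $w^2=zf-y^2$ is a concave function of $f$. Its minimum is therefore at an end of the allowed interval, and there are three cases:
\begin{itemize}
\item At $S=r$ we have $y=0$. The SD term equals the full rate with decoupled $H$, so it is at least $R_{\min}$.
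\item At $S=0$ we have $zC\ge1/2$, whereas at $S=r$ we have $zC\le\sqrt{1-r^2}<1/2$. So $|w|$ is larger than in the first case.
\item At $f=1/2$ we use $r-S\le1-S\le C$, which gives $|y|\le|w|$ and $w^2\ge1/8$. As $r^2>0.85$, this implies $\mh^3R>1.06$. On the other hand $\mh^3R_{\min}\le1.06$, because the point $S=1$ has $w=0$ and $\eta=2rz/(1+r)\le1$.
\end{itemize}
This proves \eqref{anyMA}. A light $H$ moves the SI blind spot to larger $\tan\beta$, where the SD rate is high. The second doublet can therefore restore the scenario only by taking part in annihilation, through a resonance or new final states. Such effects are not covered by section~\ref{sec:relic}.

\section{Conclusions}
\label{sec:concl}

We have studied the bino-dominated well-tempered neutralino using the total xenon event rate. The relations \eqref{sumrule} fix this rate in terms of the LSP mass, $|\mu|$ and the higgsino fraction. A rate below the LZ limit requires a bino-higgsino splitting too large for co-annihilation to give the observed abundance. At leading order, and with the inputs of eqs.~\eqref{SI}--\eqref{Rdef}, a thermal bino-higgsino gives more than 1.3 times the allowed rate. This removes the region $\tan\beta\lesssim3$ left by LUX \cite{BOS}, including the window at $\tan\beta\sim1$ left by the separate LZ limits \cite{BPP}. What remains is an LSP that is at least 84\% higgsino.

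The result does not apply with CP-violating phases \cite{Abe}, a light wino, or additional annihilation channels. For instance, the elastic interpretation \cite{RSW} of the recent high-energy LZ event \cite{LZ26} uses a resonance in the NMSSM and is not affected. Because the margin is modest, a joint SI and SD likelihood from LZ and one-loop couplings near $\tan\beta=1$ would both be valuable. The bound \eqref{main} grows in proportion to any improvement of the experimental limit.

\appendix

\section{Annihilation cross-sections}

At leading order in $M_Z/m$ the annihilation amplitudes are those of the unbroken theory. Electroweak breaking enters through the thermal density matrix $\varrho$ of the bino $B$ and the four real higgsino components. Of these, $H_{1,2}$ are neutral and $H_{3,4}$ are charged. The only off-diagonal element of $\varrho$ obeys
\begin{equation}
\label{coh}
|\varrho_{B1}|=\sqrt{zf}\,\frac{1-q_2}{1+q_2+3q}
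\le\sqrt{zf}\,\frac{1-q^2}{(1+q)^2}=\sqrt{zf}\,\tanh\frac t2\,.
\end{equation}
Bino pairs have no $s$-wave annihilation, because the initial state is CP-odd and the Higgs pair is CP-even. Bino-higgsino and higgsino-higgsino pairs have different isospin and do not interfere. Below, $\sigma$ stands for $\sigma v$ in units of $1/(2048\pi m^2)$, and we use $g=0.652$ and $g'=0.357$.

\paragraph{Higgsino pairs.}
Spin-singlet pairs annihilate into two gauge bosons. Spin-triplet pairs annihilate through an $s$-channel gauge boson into fermions and Higgs fields. The cross-sections are
\begin{equation}
\begin{gathered}
\sigma_{ii}=24g^4+16g^2g'^2+8g'^4\,,\qquad
\sigma_{12}=\sigma_{34}=100g^4+164g'^4\,,\\
\sigma_{13}=\sigma_{14}=\sigma_{23}=\sigma_{24}=100g^4+16g^2g'^2\,.
\end{gathered}
\end{equation}
Their average is the known result $\sigma_H=81g^4+12g^2g'^2+43g'^4=88.5\,g^4$ \cite{CFS}. On vectors orthogonal to $(1,1,1,1)$ the matrix $\sigma_{ij}$ has eigenvalues $\sigma_{11}-\sigma_{12}$ and $\sigma_{11}+\sigma_{12}-2\sigma_{13}$, and both are negative. At fixed $P=\sum_i\varrho_{ii}$ the rate is therefore largest for equal populations:
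\begin{equation}
\sum_{i,j}\varrho_{ii}\varrho_{jj}\sigma_{ij}\le P^2\sigma_H\,.
\end{equation}
Bino exchange also contributes to the Higgs-pair final states. In the isospin-one channel, which carries $3g^4$ of $\sigma_H$, it changes the amplitude by a fraction $g'^2/(2g^2)$ and hence $\sigma_H$ by at most 1.1\%. In the other channels it enters at order $g'^4$, where $g'^4=0.001\,\sigma_H$. We allow for these terms by a factor 1.015.

\paragraph{Bino-higgsino pairs.}
The bino couples to the Dirac higgsino doublet and the light Higgs doublet through pseudoscalar and scalar couplings with
\begin{equation}
\lambda_P^2=\tfrac18g'^2(1+S)\,,\qquad\lambda_S^2=\tfrac18g'^2(1-S)\,,
\end{equation}
where $S=-\sgn(\mu)\sin2\beta$. A spin-singlet pair annihilates through an $s$-channel Higgs field into third-generation quarks, with $\sigma v=3y_t^2\lambda_P^2/(64\pi m^2)$.

A spin-triplet pair annihilates into a Higgs field and a transverse gauge boson. For two fermions of charge $e$ this is the process of ref.~\cite{Wilczek}, with $\sigma v=e^2\lambda^2/(8\pi m^2)$. Here only one of its two equal diagrams is present, which divides the result by four. We also replace $e^2$ by $(3g^2+g'^2)/4$ and $\lambda^2$ by $\lambda_P^2+\lambda_S^2$.

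In our units the two channels give
\begin{equation}
\sigma_t=12(1+S)\,y_t^2g'^2\le0.15\,\sigma_H\,,\qquad
\sigma_V=4g'^2(3g^2+g'^2)\le0.05\,\sigma_H\,,
\end{equation}
where $y_t\le0.88$ at the scale $2m\ge600$~GeV.

The spin singlet is symmetric in flavour and the triplet is antisymmetric. The exchange term $\varrho_{B1}^2$ therefore enters the two channels with opposite signs, and
\begin{equation}
\sigma_{\rm eff}\le1.015\,P^2\sigma_H+2P(1-P)(\sigma_t+\sigma_V)+2\varrho_{B1}^2(\sigma_t-\sigma_V)\,.
\end{equation}
Together with \eqref{coh}, this gives eq.~\eqref{Sigma}.

As a check, take $q\to0$, so that only the LSP is present, $P=f$ and $\varrho_{B1}^2=zf$. The quark term becomes $4zf\sigma_t$. For $S\to1$, where $X^2\approx zfm_0^2/m^2$, this equals $\sigma v=3m_t^2X^2/(8\pi v^4)$. That is the usual $Z$-exchange cross-section for annihilation into $t\bar t$ far above threshold.

\end{document}
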